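\documentclass[11pt]{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[margin=1.15in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{Dimensions of tight spans of $k$-dissimilarity maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Develin found the smallest and largest dimensions of the tight span of a generic metric on $n$ points. We extend his theorem from metrics to $k$-dissimilarity maps, that is, from the second hypersimplex to all hypersimplices. For $2\le k\le n/2$, the largest dimension in the generic case is $n-\lceil n/k\rceil$ and the smallest is $n-\Theta(\frac nk\log k)$, with absolute implied constants. For $k=3$ the smallest dimension is exactly $\lceil n/2\rceil$, unless $n=7$, when it is $3$.
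\end{abstract}

\maketitle

\section{Introduction}

Let $d$ be a \emph{$k$-dissimilarity map} on $[n]=\{1,\dots,n\}$, that is, a real function on the $k$-element subsets of $[n]$. Its \emph{tight span} (see Herrmann and Moulton~\cite{HM}) is the complex of bounded faces of
\[
P_d=\Big\{x\in\RR^n \;\Big|\; \sum_{i\in S}x_i\ge d(S)\text{ for all $k$-sets }S\Big\}.
\]
When $k=2$ and $d$ is a metric, this is the tight span of Isbell~\cite{Isb} and Dress~\cite{Dress}, up to pendant edges.

Identify a $k$-set with its indicator vector, a vertex of the hypersimplex
\[
\Delta(n,k)=\{p\in[0,1]^n\mid p_1+\dots+p_n=k\}.
\]
Raising each vertex $S$ to height $d(S)$ and projecting the upper faces gives a regular subdivision $\Delta_d$ of $\Delta(n,k)$. The tight span is dual to the poset of interior cells of $\Delta_d$, so its dimension is the largest codimension of an interior cell; see~\cite{SY} for $k=2$ and~\cite[Proposition~2.3]{HJsplit} in general. Complementation exchanges $k$ with $n-k$, and we assume throughout that $2\le k\le n/2$.

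\begin{defn}
The map $d$ is \emph{generic} if $\Delta_d$ is a triangulation.
\end{defn}

Sturmfels and Yu~\cite{SY} found that generic metrics on six points can have tight spans of different dimensions. Develin~\cite{Dev} then proved that for generic metrics the dimension is at least $\lceil n/3\rceil$ and at most $\lfloor n/2\rfloor$, and that both values occur. Herrmann and Joswig~\cite{HJ} refined his analysis to bounds on face numbers. These results all concern $k=2$, and we know of no earlier counterpart of Develin's theorem for $k\ge3$. Our main result covers every $k$ and $n$. Write $H_k=1+\frac12+\dots+\frac1k$.

\begin{thm}\label{main}
There is an absolute constant $c>0$ such that the following holds for all $2\le k\le n/2$. The dimension of the tight span of a generic $k$-dissimilarity map on $n$ points lies between
\[
n-1-\frac nk H_k\qquad\text{and}\qquad n-\Big\lceil\frac nk\Big\rceil .
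\]
The upper bound is attained, and some generic map has a tight span of dimension at most $n-c\,\frac nk H_k$.
\end{thm}

In the first case beyond metrics we find the exact answer.

\begin{thm}\label{three}
For $n\ge 6$, the smallest dimension of the tight span of a generic $3$-dissimilarity map on $n$ points is $\lceil n/2\rceil$, except that it is $3$ when $n=7$.
\end{thm}

The cases $k=2,3$ suggest that the minimum is about $n-\frac{2n}{k+1}$ in general, and the direct extension of Develin's extremal metric achieves this value. Theorem~\ref{main} shows that the guess misses a factor of order $\log k$. Equivalently, $\Delta(n,k)$ has a regular triangulation in which \emph{every} interior simplex has $\Omega(\frac nk\log k)$ vertices, and this order is optimal. Our constant $c$ is very small, and we do not determine the best one.

As in~\cite{Dev}, we describe cells by linear programming and bound the dimension from below using the cell containing the barycenter. Inside that cell we apply the greedy covering argument of Lov\'asz~\cite{Lov} and, for $k=3$, a recent theorem of Berger and Holzman~\cite{BH}. The main work is the construction showing that the logarithm is needed. Hyperplanes over a finite field give the standard example of a logarithmic gap between integral and fractional set covers~\cite[Chapter~13]{Vaz}, and we borrow that idea. By itself, however, such an example controls a single cell, whereas we must control all interior cells at once.

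\section{Linear Programming}

Our constructions impose several objectives in order of priority, so we allow heights to be vectors.

\begin{defn}
A \emph{weighting} of a finite set $V$ is a function $w$ from the subsets of $V$ to some $\RR^a$, ordered lexicographically. A \emph{list} is a finite nonempty sequence of subsets of $V$, repetitions allowed. The \emph{frequency} $p_i$ of $i\in V$ is the fraction of members that contain $i$. A random set $X$ \emph{matches} the list if $\Pr[i\in X]=p_i$ for all $i$, and \emph{improves} it if in addition $\EE\,w(X)$ exceeds the average weight of the members. A list of sets from a class $\cC$ is \emph{optimal in $\cC$} if no random member of $\cC$ improves it. When no class is named, $\cC$ consists of all subsets of $V$.
\end{defn}

We regard a family of sets as a list without repetitions. To \emph{resample} a list is to choose a member uniformly at random and then modify it by a random rule. We often use the fact that a vector in $[0,1]^V$ with integer sum $\ell$ is the vector of marginals of a random $\ell$-subset of $V$, since it lies in a hypersimplex.

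The first three propositions are routine versions, for general $k$, of facts in~\cite[Section~2]{Dev}.

\begin{prop}\label{sub}
A list whose members all occur in a list optimal in $\cC$ is itself optimal in $\cC$.
\end{prop}

\begin{proof}
Let $\pi$ and $\pi'$ be the laws of a uniformly chosen member of the optimal list and of the new list. If a law $\xi$ improves the new list, then for small $\epsilon>0$ the law $\pi-\epsilon\pi'+\epsilon\xi$ improves the old one.
\end{proof}

The height of the upper envelope over $p\in\Delta(n,k)$ is the maximum of $\EE\,d(X)$ over random $k$-sets $X$ with marginals $p$. Hence a family of $k$-sets lies in a cell of $\Delta_d$ exactly when it is optimal among $k$-sets for $d$. We identify a cell with its family of vertices.

\begin{prop}\label{generic}
For every weighting $w$ of $[n]$ there is a generic $d$ such that every cell of $\Delta_d$ is optimal among $k$-sets for $w$.
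\end{prop}

\begin{proof}
Let $w=(w_1,\dots,w_a)$. For each of the finitely many families of $k$-sets that are not optimal for $w$, fix a random $k$-set improving it. For small $\epsilon>0$, all of these remain improvements for $\sum_j\epsilon^jw_j$, and for every sufficiently close map $d$. Generic maps are dense, so we may take $d$ generic.
\end{proof}

\begin{prop}\label{interior}
Let $d$ be generic. A cell of $\Delta_d$ is interior if and only if its members cover $[n]$ and have no common element. If $N$ is the least number of vertices of an interior cell, the tight span has dimension $n-N$.
\end{prop}

\begin{proof}
The facets of $\Delta(n,k)$ are given by $p_i=0$ and $p_i=1$. A simplex with $N$ vertices has codimension $(n-1)-(N-1)$.
\end{proof}

Our goal for the rest of this section is a weighting of $2^{O(s)}$ points that forces optimal covers to contain $s$ large sets. We first show how to force a short optimal list to use some element far more often than average. Let $\cC_h$ be the class of sets of size $h$ or $h+1$, and put
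\[
\theta_j=\frac1{24}\Big(\frac34\Big)^j,\qquad \sigma_j=\frac1{12}\Big(\frac23\Big)^j .
\]
The point of this choice is that $\sigma_j/\theta_j$ decays geometrically, while $1/\theta_j$ grows more slowly than $2^j$.

\begin{prop}\label{pile}
For all integers $t\ge1$ and $J\ge0$ there is a weighting of a set $V$, with $1/\sigma_J\le|V|\le 2^{18(J+1)^2t}$, that has the following property. If $h\ge\sigma_J|V|$ is an integer and a list with at most $t$ members is optimal in $\cC_h$, then some element has frequency greater than $\theta_J$.
\end{prop}

\begin{proof}
Put $r=2^{4t+J+13}$ and $R=16^{t+1}-1$, so that $r\sigma_J\ge 24R$. For $j=0,\dots,J$ we construct a weighting of $r(2r)^j$ points with the stated property for $\sigma_j$ and $\theta_j$. The size bounds hold at $j=J$, because $4t+J+14\le18(J+1)t$. For $j=0$ any weighting works, as the average frequency is at least $\sigma_0>\theta_0$.

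Suppose that $w$ has been constructed for some $j<J$. Write $m=r(2r)^j$ and $\sigma=\sigma_j$, and note that $m\ge r$ and $\sigma m\ge\sigma r\ge24R$. Let $V$ be the disjoint union of \emph{blocks} $V_1,\dots,V_r$, where $V_\beta$ is the disjoint union of two \emph{halves} $A_\beta$ and $B_\beta$. Each half has $m$ points and carries a copy of $w$. For $S\subseteq V$, call $S\cap V_\beta$ the \emph{trace} of $S$ on the block, and set
\[
e_\beta(S)=\max\big(0,\,|S\cap V_\beta|-\lceil\sigma m\rceil\big),\qquad E_\beta(S)=e_1(S)+\dots+e_\beta(S).
\]
Identify $\{0,\dots,R-1\}$ with the nonzero vectors of $\FF_{16}^{t+1}$. For $a$ in this set, we say that $S$ gives block $\beta$ the \emph{label} $a$ if $e_\beta(S)>0$ and $\lfloor E_\beta(S)/(4m)\rfloor=a$. Labels depend only on the sizes of the traces of $S$. The new weighting is $(w_1,w_2,w_3,w_4)$, where
\begin{itemize}
\item $w_1(S)=-\sum_\beta|S\cap V_\beta|^2$;
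\item $-w_2(S)$ is the number of blocks in which $S$ meets both halves;
\item $w_3(S)=1$ if there is a linear form $f$ on $\FF_{16}^{t+1}$ such that $S\cap V_\beta\subseteq A_\beta$ whenever $S$ gives $\beta$ a label $a$ with $f(a)=0$, and $w_3(S)=0$ otherwise;
\item $w_4(S)=\sum_\beta\big(w(S\cap A_\beta)+w(S\cap B_\beta)\big)$.
\end{itemize}
Suppose for a contradiction that a list with at most $t$ members is optimal in $\cC_h$, where $h\ge\sigma_{j+1}|V|=\frac43\sigma rm$, and that all its frequencies $p_i$ are at most $\theta_{j+1}\le\frac1{32}$.

\smallskip
\emph{Step 1. For each $\beta$ there is an $h_\beta$ such that all traces on $V_\beta$ have size $h_\beta$ or $h_\beta+1$.}
Suppose that members $S,S'$ satisfy $|S\cap V_\beta|\ge|S'\cap V_\beta|+2$. Their sizes differ by at most one, so $|S'\cap V_\gamma|>|S\cap V_\gamma|$ for some $\gamma$. Move an element of $(S\setminus S')\cap V_\beta$ from $S$ to $S'$, and an element of $(S'\setminus S)\cap V_\gamma$ from $S'$ to $S$. This preserves sizes and frequencies and increases the total of $w_1$, a contradiction.

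Take $h_\beta$ to be the least size of a trace on $V_\beta$, and call the block \emph{live} if $h_\beta\ge\sigma m$. A block that receives a label from some member is live. From now on, each resampling preserves the sizes of all traces, and hence preserves $w_1$ and the labels.

\smallskip
\emph{Step 2. Each half of a live block contains fewer than $\frac34$ of the traces on that block.}
Suppose that at least $\frac34$ of the traces lie in one half. They form a list in $\cC_{h_\beta}$ with frequencies at most $\frac43\theta_{j+1}=\theta_j$. By induction, some random member $X$ of $\cC_{h_\beta}$ inside that half improves this list for $w$. Only two sizes are possible, so $|X|$ has the same distribution as the size of one of these traces. Replace each of them by $X$ conditioned to have the same size. This resampling matches the original list, preserves $w_1,w_2,w_3$, and increases the expectation of $w_4$, a contradiction.

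\smallskip
For a live block put $\mu_\beta=\sum_{i\in V_\beta}p_i$ and $\alpha_\beta=\mu_\beta^{-1}\sum_{i\in A_\beta}p_i$. For a trace of size $\ell$ put $q_i=\ell p_i/\mu_\beta$, for $i\in V_\beta$. These numbers sum to $\ell$, and they are at most $\frac1{16}$ because $\ell\le2\mu_\beta$. The average of $\ell$ over the list is $\mu_\beta$. So the frequencies are preserved if we replace every trace on $V_\beta$ by a random set with the corresponding marginals $q_i$.

\smallskip
\emph{Step 3. Every live block has $\frac1{16}\le\alpha_\beta\le\frac{15}{16}$.}
Suppose that $\alpha=\alpha_\beta<\frac1{16}$. Resample a trace of size $\ell$ on $V_\beta$ as follows. With probability $\frac{15}{16}$, take an $\ell$-subset of $B_\beta$ with marginals $q_i/(1-\alpha)$. Otherwise take an $\ell$-subset of $V_\beta$ with marginals $16q_i$ on $A_\beta$ and $(1-16\alpha)q_i/(1-\alpha)$ on $B_\beta$. Both vectors have entries in $[0,1]$ and sum $\ell$, and the mixture has marginals $q_i$.

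The new trace meets both halves with probability at most $\frac1{16}$. By optimality for $w_2$, at most $\frac1{16}$ of the original traces meet both halves. The fraction lying in $A_\beta$ is at most $\alpha\mu_\beta/h_\beta\le2\alpha<\frac18$. Thus more than $\frac{13}{16}$ lie in $B_\beta$, contrary to Step~2. The other inequality follows by exchanging the halves.

\smallskip
\emph{Step 4. Every member has $w_3=1$.}
Resample a member $S$ as follows. Choose $f$ uniformly among all linear forms, so that $f(a)=0$ with probability $\frac1{16}$ for each label $a$. Then select a half of every live block $\beta$. If $S$ gives $\beta$ no label, select $A_\beta$ with probability $\alpha_\beta$. If $S$ gives it the label $a$, select $A_\beta$ with probability $1$ when $f(a)=0$, and with probability $(16\alpha_\beta-1)/15$ when $f(a)\ne0$. In either case $A_\beta$ is selected with overall probability $\alpha_\beta$.

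Replace the trace by a subset of the selected half of the same size, with marginals $q_i/\alpha_\beta$ on $A_\beta$ or $q_i/(1-\alpha_\beta)$ on $B_\beta$. Step~3 ensures that these are at most $1$. The resulting random set matches the list. It has the same $w_1$ as $S$, its $w_2$ is no smaller, and it always has $w_3=1$. The claim follows from optimality.

\smallskip
\emph{Step 5. For every label $a$, some block receives the label $a$ from all members.}
Put $e_\beta=\max(0,h_\beta-\lceil\sigma m\rceil)$ and $E_\beta=e_1+\dots+e_\beta$. By Step~1, every member $S$ satisfies $e_\beta(S)\ge e_\beta$ and $E_\beta\le E_\beta(S)\le E_\beta+r$. Also $\sum_\beta h_\beta\ge h-r$, so
\[
E_r\ge\tfrac43\sigma rm-r-r(\sigma m+1)=r\big(\tfrac13\sigma m-2\big)\ge\tfrac14r\sigma m\ge6mR .
\]
Let $\beta$ be the first index with $E_\beta>4ma$. Then $e_\beta>0$ and $E_\beta\le4ma+2m$. Since $r\le m$, every member has $4ma<E_\beta(S)\le4ma+3m$, and so gives $\beta$ the label $a$.

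\smallskip
By Step~4, each member has a linear form witnessing $w_3=1$. There are at most $t$ of these forms, so they vanish at a common nonzero vector $a$. The block supplied for $a$ by Step~5 is live, and all traces on it lie in $A_\beta$. This contradicts Step~2.
\end{proof}

We will apply Proposition~\ref{pile} to the parts that the members of a cover leave out. If some part is left out unusually often and is still covered many times, the cover must be long.

\begin{defn}
An \emph{$(s,\rho)$-weighting} of $V$ is a weighting together with a family of subsets, called \emph{large}, each of size at least $\rho|V|$, such that every optimal list covering $V$ either has at least $s$ large members or has only large members.
\end{defn}

Members are counted with multiplicity. A single point, with the whole set declared large, carries a $(1,1)$-weighting.

\begin{prop}\label{amplify}
Suppose that $V_0$ has an $(s,\rho)$-weighting, where $s\ge1$ is an integer. Let $j\ge0$ and $t=\lfloor s/(1-\theta_j)\rfloor$. Then some set of at most $2^{18(j+1)^2t}|V_0|$ points has a $(t+1,(1-2\sigma_j)\rho)$-weighting.
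\end{prop}

\begin{proof}
Let $w_0$ be the given weighting, and let $w$ be the weighting of a set $[m]$ provided by Proposition~\ref{pile} for $t$ and $J=j$. Put $h=\lceil\sigma_jm\rceil\le2\sigma_jm$. Let $V$ be the disjoint union of copies $V_1,\dots,V_m$ of $V_0$. For $S\subseteq V$ define its set of \emph{holes} to be
\[
K(S)=\{i\in[m]\mid S\cap V_i\text{ is not large}\}.
\]
Declare $S$ large if $|K(S)|\le h$; then $|S|\ge(1-2\sigma_j)\rho|V|$. For $K\subseteq[m]$, let $\phi(K)=0$ if $|K|\le h$ and $\phi(K)=|K|-m-1<0$ otherwise. Give $S$ the weight
\[
\Big(\sum_iw_0(S\cap V_i),\ \phi(K(S)),\ w(K(S))\Big).
\]

Consider an optimal list that covers $V$ and has a member that is not large. We must find $t+1$ large members. The traces on each $V_i$ form an optimal list for $w_0$, since an improvement on one copy could be combined independently with the traces on the others. Thus each $V_i$ has at least $s$ large traces or only large traces. If the list had at most $s$ members, all traces would be large, and so would all members. It is therefore longer, and
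\begin{equation}\label{cover}
\text{each $i\in[m]$ fails to be a hole for at least $s$ members.}
\end{equation}

The hole sets of the members form an optimal list for the weighting $(\phi,w)$ of $[m]$. Indeed, let $K$ be a random set matching them. For each $i$, choose uniformly one of the traces on $V_i$ that are not large if $i\in K$, and one of the large traces if $i\notin K$. The union of the chosen traces has hole set $K$, and its trace on each $V_i$ has the original distribution. So an improvement of the hole sets would improve the list.

We next show that some member is large. We have $\phi(K)\ge|K|-m-1$, with equality exactly when $|K|>h$. By~\eqref{cover}, the matching random subset of $[m]$ with independent coordinates is empty with positive probability. It would therefore improve the hole sets if all of them had size greater than $h$.

Now let $K$ be the hole set of any large member, and $K'$ that of any member that is not large. Then $K\subseteq K'$, since moving an element of $K\setminus K'$ from $K$ to $K'$ would increase $\phi(K)+\phi(K')$. Moreover $|K|=h$. Otherwise the list with $|K'|-h$ copies of $K$ and $h-|K|$ copies of $K'$ would be improved by a uniformly random $h$-set between $K$ and $K'$, contrary to Proposition~\ref{sub}.

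Let $t'$ be the number of large members. Their hole sets are optimal for $(\phi,w)$ by Proposition~\ref{sub}. A random member of $\cC_h$ matching them always has size $h$, so they are optimal in $\cC_h$ for $w$. If $i$ is a hole of some large member, it is a hole of every member that is not large, and so the $s$ members in~\eqref{cover} are all large. Hence every frequency among these $t'$ hole sets is at most $1-s/t'$. If $t'\le t$, this is at most $\theta_j$, contradicting Proposition~\ref{pile}.
\end{proof}

\begin{prop}\label{gadget}
There is an absolute constant $C$ such that, for every integer $s\ge1$, some set of at most $2^{Cs}$ points has an $(s,\frac9{10})$-weighting.
\end{prop}

\begin{proof}
After doubling $C$, it suffices to treat $s=2^I$. Start with the $(1,1)$-weighting of a point. For $i=I-1,\dots,0$ in turn, apply Proposition~\ref{amplify} with $j=60+i$ for as long as the first parameter is below $2^{I-i}$. Each application multiplies that parameter by more than $1+\theta_j$, and stage $i$ need only double it. So stage $i$ uses at most $2/\theta_j$ applications, each with $t\le2^{I-i+1}$. The final second parameter is at least
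\[
1-\sum_{j\ge60}\frac{2}{\theta_j}\cdot2\sigma_j=1-72\Big(\frac89\Big)^{60}>\frac9{10}.
\]
The binary logarithm of the number of points is at most
\[
\sum_{i\ge0}\frac2{\theta_{60+i}}\cdot18(61+i)^2\cdot2^{I-i+1}=1728\Big(\frac43\Big)^{60}s\sum_{i\ge0}(61+i)^2\Big(\frac23\Big)^i ,
\]
and the series converges.
\end{proof}

\section{Dimension of tight spans}

We now prove Theorem~\ref{main}, beginning with the two inequalities.

\begin{thm}\label{bounds}
The tight span of a generic $k$-dissimilarity map on $n$ points has dimension at least $n-1-\frac nkH_k$ and at most $n-\lceil\frac nk\rceil$.
\end{thm}

\begin{proof}
An interior cell covers $[n]$, so it has at least $\lceil n/k\rceil$ vertices. This gives the upper bound.

For the lower bound, take a cell containing the barycenter of $\Delta(n,k)$. It has a random vertex $X$ with $\Pr[i\in X]=k/n$ for all $i$. We choose vertices of this cell one at a time, starting with an arbitrary one. Call $i$ \emph{unsettled} if it lies in all or in none of the vertices chosen so far. Adding $X$ settles each unsettled element with probability at least $\min(k/n,1-k/n)=k/n$. So when $u$ elements are unsettled, some vertex settles at least $\lceil ku/n\rceil$ of them.

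Such a step removes terms of total at least $1$ from the sum $\sum_{v=1}^u1/\lceil kv/n\rceil$. The number of steps after the first is therefore at most
\[
\sum_{v=1}^n\frac1{\lceil kv/n\rceil}\le\int_0^n\frac{dx}{\lceil kx/n\rceil}=\frac nkH_k .
\]
The chosen vertices form an interior cell by Proposition~\ref{interior}.
\end{proof}

The upper bound is attained by a simple example.

\begin{prop}\label{top}
Some generic $d$ has a tight span of dimension $n-\lceil n/k\rceil$.
\end{prop}

\begin{proof}
Let $F$ consist of $\lfloor n/k\rfloor$ disjoint $k$-sets, together with one more $k$-set containing the remaining elements if there are any. Then $F$ covers $[n]$, has no common element, and is linearly independent. Let $d$ be a generic map close to the indicator function of $F$. By independence, some $x$ close to $(\frac1k,\dots,\frac1k)$ satisfies $\sum_{i\in S}x_i=d(S)$ for $S\in F$. All other inequalities defining $P_d$ are strict at $x$. So $F$ is an interior cell with $\lceil n/k\rceil$ vertices.
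\end{proof}

For the other extreme we place many copies of the weighting of Proposition~\ref{gadget} side by side. We leave some points unweighted, and use them to keep the size of a resampled set equal to $k$.

\begin{prop}\label{bottom}
Let $s\ge1$ be an integer with $6s2^{Cs}\le k\le n/2$. There is a generic $d$ for which every interior cell has at least $\frac{sn}{2k}$ vertices.
\end{prop}

\begin{proof}
Let $w_0$ be an $(s,\frac9{10})$-weighting of $m\le2^{Cs}$ points, so that $m\le\frac k{6s}\le\frac n{12}$. Put $b=\lfloor\frac{3n}{4m}\rfloor$. Partition $[n]$ into copies $V_1,\dots,V_b$ of these $m$ points and a remainder $Y$. Then $bm\ge\frac23n$ and $|Y|\ge\frac14n$. Obtain $d$ from the weighting $\sum_iw_0(S\cap V_i)$ by Proposition~\ref{generic}. Suppose that an interior cell $F$ has $N<\frac{sn}{2k}$ vertices. Its frequencies $p_y$ lie in $[\frac1N,1-\frac1N]$, and
\[
\frac m{|Y|}\le\frac{4m}n\le\frac{2k}{3sn}<\frac1N .
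\]

We claim that the traces of $F$ on each $V_i$ form an optimal list for $w_0$. It suffices to show that any laws $\pi_1,\dots,\pi_b$ matching these $b$ lists are the laws of the traces of a single random $k$-set matching $F$. An improvement on one copy would then improve $F$.

Regard $(\pi_1,\dots,\pi_b)$ as a point in a product of simplices, and let $z$ be the sum of the expected sizes under these laws. Intersect the product with the hyperplane on which that sum is $z$. Each vertex of the section lies on an edge of the product, so all but at most one of its $b$ laws are point masses. Write our point as a convex combination of these vertices, choose a vertex accordingly, and sample from its laws. This gives traces with laws $\pi_1,\dots,\pi_b$ whose total size $Z$ always satisfies $|Z-z|\le m$.

Given these traces, the numbers $p_y-(Z-z)/|Y|$, for $y\in Y$, lie in $[0,1]$ and sum to $k-Z$. Add a random $(k-Z)$-subset of $Y$ with these marginals. Since $\EE Z=z$, the result is a random $k$-set matching $F$. This proves the claim.

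As $F$ covers each $V_i$, at least $\min(s,N)$ of its traces on $V_i$ are large. Counting incidences gives
\[
kN\ge\tfrac9{10}\,bm\min(s,N)\ge\tfrac35\,n\min(s,N).
\]
If $N\le s$ this contradicts $k\le n/2$, and if $N>s$ it contradicts $N<\frac{sn}{2k}$.
\end{proof}

For large $k$, Proposition~\ref{bottom} applies with $s$ at least a fixed positive multiple of $H_k$. For the finitely many remaining $k$, every interior cell has at least $n/k$ vertices, and we decrease $c$ if necessary. Together with Theorem~\ref{bounds} and Proposition~\ref{top}, this proves Theorem~\ref{main}.

\medskip

We turn to Theorem~\ref{three}. The lower bound uses the following result.

\begin{thm}[Berger and Holzman~\cite{BH}]\label{BH}
Suppose that the edges of a hypergraph have size at most three and carry nonnegative weights of total $W$, and that the edges through each vertex have total weight at least $1$. Then the vertices can be covered by at most $\frac32W$ edges.
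\end{thm}

A cover need not be an interior cell, since its members may have a common element. The next proposition removes this obstacle for all $n$ but one.

\begin{prop}\label{threelower}
Let $d$ be a generic $3$-dissimilarity map on $n\ge6$ points. Then $\Delta_d$ has an interior cell with at most $\lfloor n/2\rfloor$ vertices if $n\ne7$, and with at most four vertices if $n=7$.
\end{prop}

\begin{proof}
Let $\Gamma$ be the cell with the barycenter in its relative interior. It consists of at most $n$ triples $T$, which have positive weights $y_T$ summing to $1$ at each element, and so to $n/3$ in total.

Let $n=6$ and fix $T\in\Gamma$. The other triples have total weight $2-y_T$, while $\sum_{T'\ne T}y_{T'}|T\cap T'|=3-3y_T<2(2-y_T)$. So some $T'$ meets $T$ in at most one element. If they are disjoint, we are done. Otherwise let $v$ be their common element and $z$ the element they miss. The total weights at $v$ and $z$ agree, and $T$ contains $v$ but not $z$. Hence some triple contains $z$ but not $v$, and we add it.

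Let $n=8$. Some $T$ has $y_T\ge\frac13$, and the triples meeting it have total weight at most $y_T+3(1-y_T)\le\frac73<\frac83$. So $\Gamma$ contains two disjoint triples, and at most two more complete a cover.

Let $n\ge9$ be odd. By Theorem~\ref{BH}, $\Gamma$ contains a cover with at most $\frac{n-1}2$ triples. Moreover, any $T$ with $y_T>\frac13$ lies in such a cover: applying the theorem to the traces of the other triples on $[n]\setminus T$ gives a cover containing $T$ of size at most $1+\frac32(\frac n3-y_T)<\frac{n+1}2$. Suppose that every such cover has a common element, its \emph{center}. It must then consist of exactly $\frac{n-1}2$ triples that are disjoint apart from the center.

Take one such cover, with center $u$. At most $\frac{n+1}2$ triples of $\Gamma$ avoid $u$, and their total weight is $\frac n3-1>\frac{n+1}6$. One of them has weight greater than $\frac13$, giving a second cover with center $v\ne u$. The two covers share at most one triple, so at most two triples of $\Gamma$ avoid both $u$ and $v$. Since some triple contains both $u$ and $v$, those avoiding both have total weight greater than $\frac n3-2\ge1$. One of them therefore gives a third cover, with center $z\notin\{u,v\}$. This cover has at least $\frac{n-1}2-2\ge2$ triples avoiding $u$ and $v$. So every triple avoiding $u$ and $v$ contains $z$, and their total weight is at most $1$, a contradiction.

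Finally, let $n=7$, or let $n\ge10$ be even. Apply the result for $n-1$ to the facet $p_n=0$. The cell obtained lies in a full-dimensional cell, which has a vertex containing $n$. Adding that vertex gives an interior cell of the required size.
\end{proof}

The matching examples extend Develin's metric with far-apart triples, and the basic construction works for every $k$.

\begin{prop}\label{blocks}
For all $2\le k\le n/2$ there is a generic $d$ whose interior cells all have at least $2\lfloor\frac n{k+1}\rfloor$ vertices. For $k=3$ this number can be replaced by $\lfloor n/2\rfloor$, and by $4$ when $n=7$.
\end{prop}

\begin{proof}
Partition $[n]$ into $\lfloor\frac n{k+1}\rfloor$ blocks of size greater than $k$, and let $w_1(S)=\sum_B|S\cap B|^2$, summed over the blocks. Let $F$ be a cover that is optimal among $k$-sets for $w_1$. There is an $x\in\RR^n$ with $\sum_{i\in S}x_i\ge w_1(S)$ for all $k$-sets $S$, with equality on $F$. For $S\in F$, exchanging elements within a block shows that $x_i\le x_{i'}$ whenever $i\in S\cap B$ and $i'\in B\setminus S$.

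Let $M_B$ be the maximum of $x$ on $B$. \emph{Assign} $S\in F$ to $B$ if it contains an element of $B$ with value $M_B$. Such an $S$ contains every element of $B$ of smaller value, so the members assigned to $B$ cover $B$. In particular, there are at least two of them.

No $S$ is assigned to two blocks $B$ and $B'$. Otherwise each of these blocks would have elements of maximum value both inside and outside $S$. Trading such an element of $S\cap B'$ for one of $B\setminus S$ gives
\[
M_B-M_{B'}\ge2\big(|S\cap B|-|S\cap B'|\big)+2 .
\]
Adding the symmetric inequality gives $0\ge4$. Thus $|F|\ge2\lfloor\frac n{k+1}\rfloor$, and Proposition~\ref{generic} yields the first statement.

For $k=3$, take one block of size between $4$ and $7$ and all the others of size $4$. It suffices to have $\lfloor|B|/2\rfloor$ members assigned to each block $B$, which is automatic unless $|B|=6$. In that case, name its elements $1,\dots,6$ and use the weighting $(w_1,w_2)$, where $w_2$ is the indicator function of $\{123,145,246,356\}$. If only two members were assigned to $B$, they would be complementary triples in $B$, at most one of which has $w_2=1$. A uniformly random one of our four triples would improve this pair, contrary to Proposition~\ref{sub}.

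For $n=7$, use instead the indicator function of the lines of a Fano plane. A cover needs at least three triples. Suppose that an interior cell has exactly three. Then two elements $u,v$ have frequency $\frac23$ and the others have frequency $\frac13$. Choose the line through $u$ and $v$ with probability $\frac13$, and each of the four other lines through $u$ or $v$ with probability $\frac16$. This random line matches the cell, so by optimality all three triples are lines. But three lines with no common point cover only six points.
\end{proof}

Propositions~\ref{threelower} and~\ref{blocks} prove Theorem~\ref{three}. For $k\ge4$ the exact minimum remains open, as does the question of whether $c$ in Theorem~\ref{main} can be taken close to $1$ when $k$ is large.

\end{document}
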